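# A five-step inequality for the peak correlations of Golay–Rudin–Shapiro sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Katz and van der Linden proved sharp exponential bounds on the peak sidelobe level and peak crosscorrelation of Rudin–Shapiro sequences, and extended the upper bounds to arbitrary Golay seeds. We give a short proof of these results that can be checked entirely by hand. The matrix governing the correlations satisfies $T^5=T^3-8I$, and the growth rate satisfies $\alpha^5=\alpha^3+8$. So the triangle inequality, applied five steps at a time, loses nothing.

## 1. The theorem and its history

Identify a finite complex sequence with the polynomial $f=\sum f_jz^j$. Put $\overline f=\sum\overline{f_j}z^{-j}$ and $|f|^2=f\overline f$. The aperiodic correlation $C_{f,g}(s)=\sum_j f_{j+s}\overline{g_j}$ is the coefficient of $z^s$ in $f\overline g$. Define
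$$\operatorname{PCC}(f,g)=\max_s|C_{f,g}(s)|,\qquad \operatorname{PSL}(f)=\max_{s\ne0}|C_{f,f}(s)|.$$

A *seed* is a pair of nonzero polynomials $x_0,y_0\in\mathbb C[z]$, of degree less than an integer $\ell_0$, such that $|x_0|^2+|y_0|^2$ is constant and $C_{x_0,x_0}(0)=C_{y_0,y_0}(0)$. Put $\ell_n=2^n\ell_0$ and
$$x_{n+1}=x_n+z^{\ell_n}y_n,\qquad y_{n+1}=x_n-z^{\ell_n}y_n .$$
The *Rudin–Shapiro seed* is $x_0=y_0=1$, with $\ell_0=1$.

The polynomial $m(X)=X^3+X^2-2X-4$ has discriminant $-236$, so it has one real root $\alpha=1.658967\ldots$ and two nonreal roots $\beta,\overline\beta$. Since $m(3/2)<0<m(5/3)$ and $m(X)(X^2-X+2)=X^5-X^3-8$, we have
$$\tfrac32<\alpha<\tfrac53,\qquad \alpha^5=\alpha^3+8.\tag{1}$$
Put $\rho=\sqrt{(\alpha^2-1)/2}=0.935994\ldots$.

**Theorem 1** (Katz and van der Linden [4, Theorems 1.3–1.5]). *Let $n\ge0$.*

**(i)** *For the Rudin–Shapiro seed,*
$$\operatorname{PCC}(x_n,y_n)\le5\alpha^{n-3},\qquad \operatorname{PSL}(x_n)=\operatorname{PSL}(y_n)\le5\alpha^{n-4}.$$
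*The first bound is attained exactly when $n=3$, and the second exactly when $n=4$.*

**(ii)** *For the Rudin–Shapiro seed,*
$$\frac{\operatorname{PCC}(x_n,y_n)}{\alpha^n}\ge\frac{9\alpha^2+4\alpha+6}{59}-2\sqrt{\frac{-4\alpha^2+2\alpha+14}{59}}\;\rho^n,$$
$$\frac{\operatorname{PSL}(x_n)}{\alpha^n}\ge\frac{3\alpha^2+21\alpha+2}{118}-\sqrt{\frac{6\alpha^2+6\alpha-16}{59}}\;\rho^n.$$

**(iii)** *For any seed, let $K=9\alpha^{-4}\operatorname{PCC}(x_0,y_0)+18\alpha^{-5}\operatorname{PSL}(x_0)$. Then $\operatorname{PCC}(x_n,y_n)\le K\alpha^n$. If $n\ge1$, then $\operatorname{PSL}(x_n)=\operatorname{PSL}(y_n)\le K\alpha^{n-1}$.*

### Earlier proofs

For the Rudin–Shapiro seed, Høholdt, Jensen and Justesen [3] found recurrences for the correlations and deduced $\operatorname{PSL}(x_n)=O(1.8427^n)$. Allouche, Choi, Denise, Erdélyi and Saffari [1] corrected and developed a matrix approach of Taghavi. They proved a lower bound of order $\alpha^n$ and a computer-assisted upper bound $O((1.0000005\,\alpha)^n)$. Choi [2] then obtained the upper bound $3.783\,\alpha^n$.

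The only proof of Theorem 1 that I know is the original one [4]. It iterates the correlation recurrence ten times and treats more than thirty subcases using a table of coefficients. One interval of shifts survives, and is handled by a second method using inequalities in the splitting field of $m$. Parts (i) and (iii) then need eleven base cases each.

Tarnu [5] later gave a simpler proof of the weaker statement that $\operatorname{PSL}(x_n)$ has order $\alpha^n$, with unspecified constants. He estimates the norms of a family of matrix products by diagonalization when the exponent is at least 22, and checks the smaller exponents with Sage.

### What is new

For a given seed, write
$$M_n=\operatorname{PCC}(x_n,y_n)\quad(n\ge0),\qquad M_{-1}=\operatorname{PSL}(x_0).$$
We replace the machinery above by one inequality between the peak values themselves.

**Theorem 2.** *For every seed and every $n\ge5$,*
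$$M_n\le\max\{M_{n-1},\ \ M_{n-2}+2M_{n-3},\ \ M_{n-2}+4M_{n-4},\ \ M_{n-2}+8M_{n-5},\ \ 3M_{n-4}+6M_{n-5}\}.\tag{2}$$
*Consequently $\sup_{n\ge0}M_n/\alpha^n$ is attained at some $n\le4$.*

Thus the first five pairs determine the best constant for every seed. We also find that the coefficient $18\alpha^{-5}$ in (iii) can be lowered to $10\alpha^{-4}$. The proofs of the upper bounds use no diagonalization, no operator norms and no facts about $\alpha$ other than (1).

The setup in Section 2 is known in substance [1, 3, 4, 5]. For the Rudin–Shapiro seed, our vectors are Tarnu's up to indexing, and our $T$ is his $MA$. The identity behind our bound on $|p+q|$ is his formula for the periodic autocorrelation. For (ii) we follow the same sequence of shifts as [1, 4, 5]. The new argument is in Section 3. No result from these papers is assumed.

## 2. The recursion as one linear map

Define $c_n(s)$ and $a_n(s)$ by
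$$x_n\overline{y_n}=\sum_s c_n(s)z^s,\qquad \tfrac12\bigl(|x_n|^2-|y_n|^2\bigr)=\sum_s a_n(s)z^s .$$
Both vanish for $|s|\ge\ell_n$, because $x_n$ and $y_n$ have degree less than $\ell_n$. Also $a_n(-s)=\overline{a_n(s)}$. Writing $x,y,\ell$ for $x_n,y_n,\ell_n$ and expanding, we get
$$\begin{aligned}
|x_{n+1}|^2+|y_{n+1}|^2&=2\bigl(|x|^2+|y|^2\bigr),\\
\tfrac12\bigl(|x_{n+1}|^2-|y_{n+1}|^2\bigr)&=z^{-\ell}x\overline y+z^{\ell}\overline xy,\\
x_{n+1}\overline{y_{n+1}}&=|x|^2-|y|^2-z^{-\ell}x\overline y+z^{\ell}\overline xy .
\end{aligned}$$
The term $z^{-\ell}x\overline y$ contains only negative powers of $z$, and $z^\ell\overline xy$ only positive powers. Hence, for $k\ge0$,
$$\begin{aligned}
a_{n+1}(-k)&=c_n(\ell-k),\\
\overline{c_{n+1}(k)}&=2a_n(-k)+c_n(\ell-k),\\
c_{n+1}(-k)&=2a_n(-k)-c_n(\ell-k).
\end{aligned}\tag{3}$$

Every $|x_n|^2+|y_n|^2$ is constant, so $a_n(s)=C_{x_n,x_n}(s)=-C_{y_n,y_n}(s)$ for $s\ne0$. Moreover $a_n(0)=0$, by hypothesis if $n=0$ and by (3) otherwise. The first line of (3) and the definition of $M_{-1}$ now give
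$$\operatorname{PSL}(x_n)=\operatorname{PSL}(y_n)=\max_s|a_n(s)|=M_{n-1}\qquad(n\ge0).\tag{4}$$
So it suffices to estimate the numbers $M_n$.

For $|s|\le\ell_n$, define
$$v_n(s)=\bigl(c_n(s),\ \overline{c_n(-s)},\ a_n(s-\ell_n)\bigr)$$
if $n$ is even, and let $v_n(s)$ be the complex conjugate of this vector if $n$ is odd. (For real seeds, all conjugations can be ignored.) Then
$$v_{n+1}(\ell_n-s)=Tv_n(s),\qquad\text{where}\quad T(p,q,r)=(2r+p,\ 2r-p,\ q).\tag{5}$$
Indeed, the first two coordinates of (5) are the last two lines of (3) with $k=\ell_n-s$. The third coordinate is the first line of (3) with $k=\ell_n+s$.

Let $V_n=\{v_n(s):|s|\le\ell_n\}$, so that $TV_n\subseteq V_{n+1}$. We measure a vector by its first two coordinates:
$$\|(p,q,r)\|=\max(|p|,|q|).$$
Then $M_n=\max_{v\in V_n}\|v\|$. By (4), third coordinates of vectors in $V_n$ have modulus at most $M_{n-1}$.

**Lemma 3.** *Let $n\ge1$.*

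* **(a)** *Every $(p,q,r)\in V_n$ lies in $TV_{n-1}$ or has $r=0$.*
* **(b)** *Every $(p,q,r)\in V_n$ satisfies $|p-q|\le2M_{n-1}$ and $|p+q|\le4M_{n-2}$.*
* **(c)** *We have $M_n=\max_{v\in TV_{n-1}}\|v\|$ and $M_{n-1}\le M_n\le M_{n-1}+2M_{n-2}$.*

*Proof.* By (5), $TV_{n-1}$ consists of the vectors $v_n(s)$ with $s\ge0$. If $s\le0$, then $a_n(s-\ell_n)=0$. This proves (a).

Replacing $s$ by $-s$ swaps and conjugates the first two coordinates of $v_n(s)$. So for (b) and (c) we need only consider the vectors $T(p',q',r')$ with $(p',q',r')\in V_{n-1}$. Their first two coordinates are $2r'\pm p'$. These have difference $2p'$ and sum $4r'$, which gives (b). The larger of their moduli lies between $|p'|$ and $|p'|+2|r'|$, which gives (c). ∎

## 3. Proof of Theorem 2

Applying $T$ five times to $(p,q,r)$ gives
$$\begin{array}{c|lll}
T&p+2r&-p+2r&q\\
T^2&p+2q+2r&-p+2q-2r&-p+2r\\
T^3&-p+2q+6r&-3p-2q+2r&-p+2q-2r\\
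T^4&-3p+6q+2r&-p+2q-10r&-3p-2q+2r\\
T^5&-9p+2q+6r\quad&-3p-10q+2r\quad&-p+2q-10r
\end{array}\tag{6}$$
Comparing the third and fifth rows, we see that
$$T^5=T^3-8I .$$

Let $n\ge5$, and choose $v\in TV_{n-1}$ with $\|v\|=M_n$. Trace $v$ backwards using Lemma 3(a), stopping after five steps or at a predecessor whose third coordinate is zero. There are two outcomes.

**Case 1: $v=T^5w$ with $w\in V_{n-5}$.** Then $v=T^3w-8w$ and $T^3w\in V_{n-2}$. Hence
$$\|v\|\le M_{n-2}+8M_{n-5}.$$

**Case 2: $v=T^j(p,q,0)$ with $1\le j\le4$ and $(p,q,0)\in V_{n-j}$.** Read the first two coordinates of $v$ from (6). Bound their moduli using $|p|,|q|\le M_{n-j}$ and Lemma 3(b):
$$\begin{array}{c|ll|ll}
j&\text{first coordinate}&\text{bound}&\text{second coordinate}&\text{bound}\\ \hline
1&p&M_{n-1}&-p&M_{n-1}\\
2&q+(p+q)&M_{n-2}+4M_{n-4}&q-(p-q)&M_{n-2}+2M_{n-3}\\
3&q-(p-q)&M_{n-3}+2M_{n-4}&-p-2(p+q)&M_{n-3}+8M_{n-5}\\
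4&3q-3(p-q)&3M_{n-4}+6M_{n-5}&q-(p-q)&M_{n-4}+2M_{n-5}
\end{array}\tag{7}$$
Since $M_0\le M_1\le\cdots$, each bound in (7) is at most one of the terms in (2). This proves (2).

Now suppose that $\kappa>0$ and $M_i\le\kappa\alpha^i$ for $0\le i<n$. The five terms in (2) are at most $\kappa\alpha^{n-5}$ times
$$\alpha^4,\qquad\alpha^3+2\alpha^2,\qquad\alpha^3+4\alpha,\qquad\alpha^3+8,\qquad3\alpha+6,$$
respectively. The fourth number equals $\alpha^5$ by (1). The others are strictly smaller, because $1<\alpha<2$ and
$$(\alpha^3+8)-(3\alpha+6)=(\alpha-1)^2(\alpha+2)>0.$$
Therefore
$$M_n\le\kappa\alpha^n,\quad\text{and equality at $n$ forces equality at both $n-2$ and $n-5$.}\tag{8}$$
Induction with $\kappa=\max_{0\le i\le4}M_i/\alpha^i$ completes the proof. ∎

## 4. The upper bounds: Theorem 1(i) and (iii)

Only the cases $n\le4$ remain. Put $L=M_0$ and $P=M_{-1}$. Lemma 3(c) gives
$$M_1\le L+2P,\qquad M_2\le3L+2P,\qquad M_3\le5L+6P.\tag{9}$$
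For $n=4$, trace a maximizing vector $v\in TV_3$ backwards as in Section 3. Either $v\in T^4V_0$, or one of the rows $j\le3$ of (7) applies. By (9), every bound in those rows is at most $7L+10P$. Hence
$$M_4\le\max\{7L+10P,\ R\},\qquad\text{where } R=\max_{w\in V_0}\|T^4w\|.\tag{10}$$
Note also that $\alpha<5/3$ implies $\alpha^2<3$, $\alpha^3<5$ and $\alpha^4<9$.

**Proof of (i).** Here $L=1$, $P=0$ and $V_0=\{0,e\}$, where $e=(1,1,0)$. By (6),
$$Te=(1,-1,1),\quad T^2e=(3,1,-1),\quad T^3e=(1,-5,1),\quad T^4e=(3,1,-5).\tag{11}$$
So $R=3$, and (9) and (10) show that $M_0,\dots,M_4$ are at most $1,1,3,5,7$, respectively. Also $M_3\ge\|T^3e\|=5$.

Since $1<5\alpha^{-3}<5\alpha^{-2}$, $3<5\alpha^{-1}$ and $7<5\alpha$, we have $M_n\le5\alpha^{n-3}$ for $0\le n\le4$, with equality exactly at $n=3$. By (8), the bound holds for all $n$. The first further case of equality would require two earlier ones, so there is none. The statement about PSL follows from (4) and $M_{-1}=0$. ∎

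**Proof of (iii).** Every $(p,q,r)\in V_0$ has $|p|,|q|\le L$ and $|r|\le P$. So (6) gives $R\le9L+10P$, and (10) gives $M_4\le9L+10P$.

Put $\kappa=(9L+10P)\alpha^{-4}$. For $n=0,1,2,3,4$, the number $\kappa\alpha^n$ is at least
$$L,\qquad \tfrac95L+2P,\qquad 3L+\tfrac{10}3P,\qquad \tfrac{27}5L+6P,\qquad 9L+10P,$$
respectively. Comparing with (9), we get $M_n\le\kappa\alpha^n$ for $0\le n\le4$, and hence for all $n\ge0$ by (8). Finally, $\kappa\le K$ because $10\alpha<18$. The statement about PSL follows from (4). ∎

## 5. The lower bounds: Theorem 1(ii)

Let $u_n$ be the second coordinate of $(-T)^ne$. For $n\ge0$ we have $T^ne\in V_n$, so $M_n\ge|u_n|$. This also holds for $n=-1$, since $T^{-1}e=(0,0,\frac12)$.

The characteristic polynomial of $-T$ is $(X+1)(X^2-2)-2=m(X)$. So there are constants $E_\lambda$ such that
$$u_n=\sum_\lambda E_\lambda\lambda^n\qquad(n\in\mathbb Z),$$
where $\lambda$ runs over $\alpha,\beta,\overline\beta$. By (11), $u_0=u_1=u_2=1$. Thus $\sum_\lambda E_\lambda f(\lambda)=f(1)$ for every polynomial $f$ of degree at most 2. Taking $f=m(X)/(X-\lambda)$ and using $m(1)=-4$, we obtain
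$$E_\lambda=\frac4{D_\lambda},\qquad\text{where}\quad D_\lambda=(\lambda-1)m'(\lambda)=-4\lambda^2+2\lambda+14 .$$

Now $\prod_\lambda(\lambda-1)=-m(1)=4$, and $\prod_\lambda m'(\lambda)=236$ is minus the discriminant. So $D_\alpha|D_\beta|^2=16\cdot59$, which gives $|E_\beta|^2=D_\alpha/59$. The product of the roots is $\alpha|\beta|^2=4$, so $|\beta/\alpha|^2=4/\alpha^3=\rho^2$ by (1). Therefore
$$\frac{M_n}{\alpha^n}\ \ge\ \frac4{D_\alpha}-2\sqrt{\frac{D_\alpha}{59}}\;\rho^n\qquad(n\ge-1).$$
Replace $n$ by $n-1$, and use (4) and $2/(\alpha\rho)=\sqrt\alpha$. This gives
$$\frac{\operatorname{PSL}(x_n)}{\alpha^n}\ \ge\ \frac4{\alpha D_\alpha}-\sqrt{\frac{\alpha D_\alpha}{59}}\;\rho^n\qquad(n\ge0).$$
These are the two inequalities in (ii), because reduction by $\alpha^3=-\alpha^2+2\alpha+4$ gives
$$D_\alpha(9\alpha^2+4\alpha+6)=236,\qquad \alpha(3\alpha^2+21\alpha+2)=2(9\alpha^2+4\alpha+6),\qquad \alpha D_\alpha=6\alpha^2+6\alpha-16 .$$
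The proof of Theorem 1 is complete. ∎

## 6. Complement: the base $\alpha$ is optimal for every seed

Katz and van der Linden also show that the base $\alpha$ in (iii) cannot be lowered for any seed. Here is an explicit form of that fact. Note that $M_0>0$, because $x_0\overline{y_0}\ne0$.

**Proposition 4.** *For every seed and every $n\ge0$, we have $M_n\ge M_0\,\alpha^n/9$.*

*Proof.* We may assume $n\ge1$. Since $m(\alpha)=0$, the linear form $\varphi(p,q,r)=p+(1+\alpha)(q-\alpha r)$ satisfies $\varphi\circ T=-\alpha\varphi$. Choose $s\le0$ such that $v_0(s)=(p,q,0)$ has $\max(|p|,|q|)=M_0$. Then $V_1$ contains
$$v_1(\ell_0-s)=(p,-p,q)\qquad\text{and}\qquad v_1(s-\ell_0)=(-\overline p,\overline p,0).$$
On these vectors $\varphi$ takes the values $-\alpha(p+(1+\alpha)q)$ and $\alpha\overline p$. Let $v$ be the first vector if $|q|=M_0$, and the second otherwise. In both cases $|\varphi(v)|\ge\alpha M_0$. Since $T^{n-1}v\in V_n$,
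$$\alpha^nM_0\le|\varphi(T^{n-1}v)|\le(2+\alpha)M_n+\alpha(1+\alpha)M_{n-1}\le(\alpha^2+2\alpha+2)M_n\le9M_n.\qquad∎$$
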